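\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\Scan}{\textsc{Scan}}
\newcommand{\Chk}{\textsc{Check}}

\title{Generalized Poset Sorting with Adversarial Incomparable Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In generalized poset sorting (GPS), an unknown poset of width $k$ on $n$ elements has to be recovered by querying edges of a given graph. Jiang, Wang, Zhang and Zhang showed that $\tO(nk^2)$ queries suffice when the graph is the union of the Hasse diagram and an Erd\H{o}s--R\'enyi graph $G(n,p)$. We remove every assumption on the edges that join incomparable elements. If an adversary chooses these edges and only the comparable pairs are sampled at random, then $\tO(nk^3)$ queries suffice, for every $p\in[0,1]$.

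This follows from two results that hold on every query graph. First, $\tO(nk^3)$ expected queries suffice to predict the answers on all edges with at most $n$ expected errors. Second, the poset can be recovered exactly with $\min\{m_c,m_i\}+\tO(nk^3)$ expected queries, where $m_c$ and $m_i$ count the comparable and the incomparable edges.
\end{abstract}

\section{Introduction}

An instance of \emph{generalized poset sorting} (GPS) consists of a known graph $G=(V,E)$ and a hidden poset $\Pos=(V,\prec)$ of width at most $k$ whose Hasse diagram is contained in $G$. A query to an edge $uv$ tells whether $u\prec v$, $v\prec u$, or $u$ and $v$ are incomparable. The task is to recover $\Pos$ with few queries.

On the complete graph this is poset sorting~\cite{FT88}, for which $O(nk+n\log n)$ queries are sufficient and optimal~\cite{DKMRV11}. For $k=1$ it is generalized sorting~\cite{HKK11}. There, after a series of polynomial improvements~\cite{HKK11,KN21,BF26a}, Khanna, Putterman and Song~\cite{KPS26} reached $O(n\log^4 n)$ queries on every graph, and the optimal bound $O(n\log n)$ followed~\cite{DM26,BF26b}.

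Jiang, Wang, Zhang and Zhang~\cite{JWZZ24} studied the common generalization. Their main theorem gives $\tO(nk^2)$ queries when $G$ is the Hasse diagram together with $G(n,p)$. They also obtained $\tO(nk)$ queries on complete bipartite graphs, and $\tO(nk+n^{1.5})$ queries on graphs without incomparable edges. Here $\tO$ hides factors polylogarithmic in $n$.

\paragraph{Our focus.}
Each of these results restricts the incomparable edges: they are absent, or random, or part of a complete or complete bipartite graph. Such edges are singled out in~\cite{JWZZ24} as the obstacle to using methods for total orders. We ask whether a near-linear bound survives when they are arbitrary.

\paragraph{Technical challenges.}
The question is nontrivial even for $p=0$. Then at most $nk$ comparable edges may be hidden among $\Theta(n^2)$ incomparable ones, so uniform sampling rarely meets a useful edge. The recent algorithms for total orders first predict all edges and then repair the prediction with the method of Lu, Ren, Sun and Zhang~\cite{LRSZ21}. That method inspects an edge from its predicted head. An edge that is wrongly predicted to be incomparable has no predicted head, and is never inspected.

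\subsection{Our Results}

\begin{theorem}[Semi-random graphs]\label{thm:main}
Let $H$ be any graph that contains the Hasse diagram of $\Pos$ and has at most $\Delta$ comparable edges at each vertex. Its incomparable edges are unrestricted. Obtain $G$ from $H$ by adding each comparable pair independently with probability $p\in[0,1]$. There is an algorithm that, given $G,k,\Delta$ and $p$, solves GPS with high probability using $\tO(nk^3+nk\Delta)$ queries.
\end{theorem}

The Hasse diagram has maximum degree at most $2k$. So the model of~\cite{JWZZ24} is the special case in which $\Delta=2k$ and the incomparable edges of $H$ happen to be random with the same density $p$. We know of no earlier near-linear bound for general $k$ that allows arbitrary incomparable edges. The proof rests on two results that need no randomness in the graph.

\begin{theorem}[General graphs]\label{thm:general}
There is a randomized algorithm that, given $G$ and $k$, always solves GPS and makes $\min\{m_c,m_i\}+\tO(nk^3)$ queries in expectation. Here $m_c$ and $m_i$ are the numbers of comparable and incomparable edges of $G$.
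\end{theorem}

The main part of Theorem~\ref{thm:general} is the bound $m_c+\tO(nk^3)$. Its proof shows that every instance can be solved while receiving only $\tO(nk^3)$ answers ``incomparable'' in expectation.

\begin{theorem}[Prediction]\label{thm:predict}
Let $F\subseteq V$, and let $E'$ be any set of edges inside $F$. With $\tO(|F|k^3)$ expected queries to $E'$, one can compute a poset on $F$ of width at most $k$ that disagrees with $\Pos$ on at most $|F|$ edges of $E'$ in expectation.
\end{theorem}

For $k=1$, Theorem~\ref{thm:predict} is due to~\cite{KPS26}, up to logarithmic factors.

\paragraph{What remains open.}
The ideal bound proposed in~\cite{JWZZ24} is $\tO(nk)$ on every graph. We neither prove nor refute it. We do not obtain a near-linear bound when both kinds of edges are numerous and adversarial. On purely Erd\H{o}s--R\'enyi inputs, Theorem~\ref{thm:main} loses a factor $k$ against~\cite{JWZZ24} and needs to know $p$. Our algorithms may take exponential time.

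\subsection{Technical Overview}

\paragraph{Searching for hidden edges.}
The basic tool (Section~\ref{sec:search}) ranks the edges at each vertex and learns whenever it finds a poorly ranked edge that the prediction got wrong. If $u\not\prec f$, then $u\not\prec v$ for all $v\prec f$. Hence a few well-chosen landmarks $f$ rule out most edges. We learn the landmarks by weighted majority. The difficulty is that the edge $uf$ may itself be a hidden error. We limit such conflicts by following each discovery with a short weighted random walk along the errors found. The resulting guarantee holds for adaptively chosen vertices, which is what the next step needs.

\paragraph{Repairing the prediction.}
We sweep the poset from the bottom and maintain a set $B$ whose known width is at most $2k$ (Section~\ref{sec:sweep}). A vertex inherits from one predecessor a list of elements that cannot lie above it, and it does not query them. This makes the sweep cheap, but an incoming edge $u\to h$ can be overlooked. The known width exceeds $2k$ only if such edges exist. If $u$ is not on the list of $h$, then the search tool makes progress at $h$. If $u$ is on the list, then all later list entries were created below $h$ but not below $u$. These counts telescope along each chain of $\Pos$. So overlooked edges are typically recent, and we find them by rechecking recent entries.

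\paragraph{Using the random edges.}
The random edges let us split $V$ into $O(k\log n)$ approximately sorted chains (Section~\ref{sec:semi}). Binary search on these chains determines all but $\tO(nk(k+\Delta))$ comparable edges, and the sweep handles the rest.

\subsection{Related Work}

The plan of predicting and then repairing comes from~\cite{HKK11,LRSZ21,KN21,KPS26}. Choosing landmarks greedily by the number of newly covered neighbors is the fingerprint method of Kleitman and Winston~\cite{KW82}. For total orders, such landmarks are fitted to a random sample of errors in~\cite{DM26,BF26b}, which build on~\cite{KPS26}; the former credits the rule to Mumey. We also use weighted majority~\cite{LW94}, occasional deep searches in the spirit of apple tasting~\cite{HLL00}, independent layers of random edges as in~\cite{KN21}, and a multi-scale test modeled on spot-checkers for sortedness~\cite{EKKRV00}. The bound in terms of $m_i$ adapts the repair method of~\cite{LRSZ21} to width $k$.

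\section{Preliminaries}

An \emph{arc} is a comparable edge with its true direction. For a set $Q$ of arcs, $\prec_Q$ denotes its transitive closure, and $u$ is a \emph{$Q$-predecessor} of $v$ if $(u,v)\in Q$. The \emph{$Q$-width} of a set is the size of its largest $\prec_Q$-antichain. We identify an order with its set of related pairs.

By Dilworth's theorem, $V$ is covered by $k$ maximal chains. We fix such chains and call them \emph{tracks}. They may overlap, and consecutive elements of a track are adjacent in $G$.

\begin{fact}\label{fact:count}
A set of $m\le n$ elements carries at most $\exp(O(mk\log n))$ posets of width at most $k$.
\end{fact}
\begin{proof}
Partition the poset into $k$ chains. For each element, record its chain, its position, and the number of elements below it in each chain.
\end{proof}

\begin{fact}\label{fact:finish}
If $V$ has $Q$-width at most $K$ for a known set $Q$ of arcs, then $O(nK\log n)$ further queries solve GPS.
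\end{fact}
\begin{proof}
Partition $V$ into $K$ known chains. On each chain, the neighbors of a vertex $v$ form three consecutive groups: below $v$, incomparable with $v$, and above $v$. Binary search finds the groups. This determines every edge, and therefore $\Pos$.
\end{proof}

\section{An Adaptive Search Structure}\label{sec:search}

\begin{definition}
A \emph{nested instance} with parameters $(N,\kappa,w)$ is a known graph $(X,A)$ on $N\ge2$ nodes together with a hidden symmetric relation $R$ on $X$. The nodes can be partitioned into $\kappa\le N$ hidden sequences so that $R(x)\subseteq R(x')$ whenever $x$ comes before $x'$ in a sequence. The edges in $A\cap R$ are \emph{hits}, and there are at most $w$ of them. A query tells whether an edge is a hit.
\end{definition}

In our applications $X$ has two copies $v^-,v^+$ of each vertex. The relation $R$ joins $u^-$ and $v^+$ either exactly when $u\prec v$, or exactly when $u\not\prec v$. In both cases a chain partition of $\Pos$ gives $\kappa\le 2k$.

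\begin{lemma}\label{lem:search}
For a nested instance there is a randomized structure with an operation $\Search(v,\beta)$, where $v\in X$ and $\beta\ge1$. It need not know $w$. In any adaptive sequence of calls, the $i$-th call has a random \emph{mass} $\mu_i\ge0$, and the following hold. In \textup{(a)} and \textup{(b)}, expectations are conditional on the history before the call.
\begin{enumerate}
\item[(a)] The expected number of hits at $v$ still unknown after the call is at most $2\E[\mu_i]/\beta$.
\item[(b)] If some hit at $v$ is unknown to the structure before the call, then $\E[\mu_i]\ge1$.
\item[(c)] We have $\E\sum_i\mu_i\le\Gamma$, where $\Gamma=O(\kappa(N+w)\log^4N)$. The expected total number of queries is $\tO(\kappa)\cdot(\Gamma+\E\sum_i\beta_i)$.
\end{enumerate}
\end{lemma}

\subsection{The Structure}

The structure works in consecutively numbered \emph{rounds}. A hit is \emph{known} once the structure has queried it. It is \emph{new} in a round if it was not known when the round began. The \emph{class} of a node with $h$ known hits is $\lfloor\log_2(1+h)\rfloor$.

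\paragraph{Learners.}
Let $D_{\max}=2^{\lceil\log_2N\rceil}$. There is one learner for each power of two $D<D_{\max}$, each class $r$, and each parity of the round number. An \emph{expert} of this learner is a set $\Phi$ of at most $2\kappa N/D$ triples from $X\times[\kappa]\times[N]$. For a node $v$ and a pair $(i,j)\in[\kappa]\times[N]$, let $U_\Phi(v,i,j)$ be the set of class-$r$ neighbors $u$ of $v$ for which
\begin{center}
there is no $(f,i,j')\in\Phi$ with $j'>j$ such that $uf\in A$ and $uf$ is not a known hit.
\end{center}
The expert \emph{proposes} for $v$ the union of all sets $U_\Phi(v,i,j)$ of size at most $D$. These sets increase with $j$, so a proposal has at most $\kappa D$ nodes. Experts have weights, initially $1$. The learner \emph{selects} for $v$ the nodes proposed by at least half of the total weight. There are at most $2\kappa D$ of them.

\paragraph{Levels.}
Classes, proposals and selections are computed at the start of a round and stay fixed during it. The \emph{level} $\ell(v,u)$ of a neighbor $u$ of $v$ is the least $D$ such that a learner with parameter $D$ and the current parity selects $u$ for $v$. If there is none, the level is $D_{\max}$. Thus $v$ has $O(\kappa D\log N)$ neighbors of level at most $D$.

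\paragraph{Scans.}
The procedure $\Scan(v,\beta)$ has two steps.
\begin{enumerate}
\item Query each edge $vu$ independently with probability $\min\{1,\beta/\ell(v,u)\}$. The \emph{mass} $\mu$ of the scan is the largest level of a new hit among these edges, or $0$ if there is none.
\item Query every edge $vu$ with $\ell(v,u)\le\mu$.
\end{enumerate}
The expected cost is $\tO(\kappa)(\beta+\E\mu)$. The scan \emph{misses} the hits at $v$ that are still unknown when it ends.

\paragraph{Rounds.}
A call $\Search(v,\beta)$ begins with a round that consists of $\Scan(v,\beta)$. The mass of the call is the mass of this scan. The mass of any round is the largest mass of its scans. If it is at most $1$, the call ends.

Otherwise the round has mass $2D$, attained by a new hit $vu$ in a scan of some node $v$. We call $(v,u)$ an \emph{example} for the learner with parameter $D$, the class $r$ of $u$, and the parity of the round. This learner did not select $u$ for $v$. It halves the weight of every expert that did not propose $u$ for $v$, and the next round is its \emph{follow-up}.

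For its follow-ups, each learner keeps a set $Z$, initially empty, and node weights $y$, initially $1$. Put $\lambda=216$, $T=2^{r+1}$ and $\varepsilon=1/(4T+16\ln N)$. The follow-up of $(v,u)$ does the following.
\begin{enumerate}
\item Run $\Scan(v,\lambda D)$ and $\Scan(u,\lambda D)$.
\item Let $W$ be the set of nodes outside $Z$ that are joined to $u$ by a known hit. If $0<y(W)\le 2N$, make a \emph{draw}: pick $f\in W$ with probability $y(f)/y(W)$, multiply $y$ on $W$ by $1+\varepsilon$, add $f$ to $Z$, and run $\Scan(f,\lambda D)$.
\end{enumerate}
A follow-up may produce a further example. Every example is a new hit, so each call terminates. Because of the parities, a follow-up ends before the round of the same learner's next example begins.

\subsection{Proof of Lemma~\ref{lem:search}}

\begin{lemma}\label{lem:scan}
A scan with budget $\beta$ and mass $\mu$ misses at most $2\E[\mu]/\beta$ hits in expectation.
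\end{lemma}
\begin{proof}
No hit of level at most $\beta$ is missed. Suppose there are $h$ new hits of level $D>\beta$, and put $x=\beta h/D$. Any of them can be missed only if step~1 samples none of them, which has probability at most $e^{-x}$. Their expected contribution is at most
\[
he^{-x}=\frac D\beta\,xe^{-x}\le\frac D\beta(1-e^{-x})\le\frac D\beta\Pr[\mu\ge D].
\]
Now sum over the powers of two $D$.
\end{proof}

Fix a learner with parameters $D$ and $r$. Let $M$ be its number of examples. Let $\xi$ be the total number of misses in its follow-up scans. An example $(v,u)$ is \emph{bad} if one of these scans ever misses a hit at $u$, and \emph{good} otherwise.

If $u$ was the second node of an earlier example, then the earlier scan of $u$ missed $vu$. There are at most $\xi$ such examples. At most $2\xi$ other examples are bad, so there are at most $3\xi$ bad examples. If $v$ was the first node of an earlier example, then $vu$ was again missed. So good examples have distinct first nodes.

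\begin{lemma}\label{lem:conflict}
With probability at least $1-N^{-3}$, the following holds for every node $f$. There are only $O(T\log^2N)$ good examples $(v,u)$ such that $uf$ is a hit that is new in the round of the example.
\end{lemma}
\begin{proof}
Let $J(x)$ be the set of nodes joined to $x$ by a hit, known or not. A draw picks a node of $J(x)$ with probability $\pi=y(W\cap J(x))/y(W)$. It increases $y(J(x))$ by at most $2N\varepsilon\pi$.

Every draw adds a new node to $Z$. Since $1-\pi/2\le e^{-\pi/2}$, the process
\[
\exp\Big(\tfrac12\sum\pi\Big)\,2^{-|Z\cap J(x)|},
\]
where the sum runs over the draws so far, is a supermartingale starting at $1$. By the maximal inequality and a union bound, with probability at least $1-N^{-3}$ we have $\sum\pi\le2|Z\cap J(x)|+8\ln N$ for all $x$ at all times. On this event, whenever $|Z\cap J(x)|\le T$,
\begin{equation}\label{eq:load}
y(J(x))\le N+2N\varepsilon(2T+8\ln N)=2N.
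\end{equation}

Consider a good example $(v,u)$. All current members of $Z$ were scanned before its round began, and no hit at $u$ is missed. So all hits between $u$ and $Z$ were known when the round began. Since $u$ had class $r$, there are fewer than $T$ of them. By~\eqref{eq:load}, $y(W)\le2N$ in the follow-up.

If $uf$ is a new hit in that round, then $f\notin Z$, and the scan of $u$ does not miss $uf$. So $f\in W$, a draw takes place, and $y(f)$ is multiplied by $1+\varepsilon$. Before each such multiplication $y(f)\le 2N$. Hence there are $O(\varepsilon^{-1}\log N)=O(T\log^2N)$ of them.
\end{proof}

\begin{lemma}\label{lem:mistakes}
$\E[M]\le9\E[\xi]+O(\kappa(N+w)\log^2N/D)$.
\end{lemma}
\begin{proof}
We construct one expert $\Phi$ in hindsight. Let $X_r$ be the set of nodes that ever have class $r$. Each has at least $2^r-1$ hits, so $T|X_r|\le2(N+2w)$. Let $i(v)$ and $j(v)$ be the hidden sequence of $v$ and its position there.

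Start with $\Phi=\emptyset$ and go through the good examples $(v,u)$ in decreasing order of $j(v)$. Let $U=U_\Phi(v,i(v),j(v))$, evaluated as at the start of the round of the example. Later additions to $\Phi$ will not change $U$. There are three cases.

\emph{Case 1: $|U|>D$, and at least half of $U$ lies outside $R(v)$.}
Add $(v,i(v),j(v))$ to $\Phi$. A node of $U\setminus R(v)$ is then absent from the sets $U$ of all remaining examples of this sequence. Hence $|\Phi|\le2\kappa|X_r|/D$ at the end, and $\Phi$ is a valid expert.

\emph{Case 2: $|U|>D$, and more than half of $U$ lies in $R(v)$.}
Then $v$ has more than $D/2$ hits. First nodes are distinct, so this occurs at most $4w/D$ times.

\emph{Case 3: $|U|\le D$.}
The expert proposes all of $U$. If $u\notin U$, then $\Phi$ contains a node $f$ after $v$ in the same sequence such that $uf\in A$ was not a known hit. But $u\in R(v)\subseteq R(f)$, so $uf$ was a new hit. On the event of Lemma~\ref{lem:conflict}, this occurs $O(|\Phi|T\log^2N)$ times.

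On that event, $\Phi$ therefore fails to propose $u$ on at most
\[
e=3\xi+O(\kappa(N+w)\log^2N/D)
\]
examples. Every example multiplies the total expert weight by at most $3/4$. There are $2^b$ experts, with $b=O(\kappa N\log N/D)$. Thus $2^{-e}\le2^b(3/4)^M$, which gives $M\le3(b+e)$. Outside the event we use $M\le w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Part (a) is Lemma~\ref{lem:scan}. For (b), a new hit of level $D$ is sampled with probability at least $1/D$, and the mass is then at least $D$.

For (c), let $S\le2Nw$ be the total mass of all rounds. Then $S\le w+\sum 2DM$, where the sum runs over the $O(\log^2N)$ learners. A follow-up has at most three scans, each of budget $\lambda D$. So Lemma~\ref{lem:scan} gives $\sum D\,\E[\xi]\le(6/\lambda)\E[S]$. By Lemma~\ref{lem:mistakes},
\[
\E[S]\le\frac{108}{\lambda}\E[S]+O(\kappa(N+w)\log^4N).
\]
As $\lambda=216$, this bounds $\E[S]$ by $\Gamma$. The budgets of all follow-up scans add up to $O(S)$, and so do the masses of all scans. The query bound follows.
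\end{proof}

\section{Predicting the Edges of a General Graph}

\begin{proof}[Proof of Theorem~\ref{thm:predict}]
Let $m=|F|$ and $J=\lceil2\log_2n\rceil$. Put $E_J=E'$, and obtain $E_{j-1}$ from $E_j$ by keeping each edge independently with probability $1/2$. For a poset $P$ on $F$, let $d_j(P)$ be the number of edges of $E_j$ on which $P$ disagrees with $\Pos$.

Given $E_j$, Chernoff's bound yields $\Pr[d_{j-1}(P)<d_j(P)/4]\le e^{-d_j(P)/16}$. By Fact~\ref{fact:count}, with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:uniform}
d_j(P)\le4d_{j-1}(P)+O(mk\log n)\quad\text{for all $j$ and all $P$ of width at most $k$.}
\end{equation}

We construct posets $P_j$ of width at most $k$ with $\E[d_j(P_j)]\le m$, and output $P_J$. Since $\E|E_0|\le1$, any total order can serve as $P_0$. Given $P_{j-1}$, put $w=d_j(P_{j-1})$. Then $\E[w]=O(mk\log n)$ by~\eqref{eq:uniform}.

Form two nested instances from the ordered pairs $(u,v)$ with $uv\in E_j$. The first has the edges $u^-v^+$ for which $P_{j-1}$ does not put $u$ below $v$, with relation $\prec$. The second has the remaining edges $u^-v^+$, with relation $\not\prec$. Each has at most $w$ hits, and every wrongly predicted edge gives a hit in at least one of them.

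In both instances call $\Search(v^+,\beta)$ for every $v\in F$, with $\beta=Ck^2\log^5n$. Label $E_j$ according to $P_{j-1}$, and correct every label found to be wrong. By Lemma~\ref{lem:search}(a) and (c), the expected number of wrong labels left is
\[
O\big(k(m+\E[w])\log^4n/\beta\big)\le m/2
\]
for a large enough constant $C$. Let $P_j$ be a poset of width at most $k$ that disagrees with the fewest labels. The true poset is a candidate, so $d_j(P_j)$ is at most twice the number of wrong labels.

By Lemma~\ref{lem:search}(c), the step costs $\tO(k)\cdot(k(m+\E[w])+m\beta)=\tO(mk^3)$ expected queries.
\end{proof}

\section{Exact Recovery on General Graphs}\label{sec:sweep}

\begin{lemma}\label{lem:sweep}
Suppose we are given a set $Q$ of arcs and a disjoint set of \emph{open} edges, which together contain the Hasse diagram. If $w$ open edges are comparable, then GPS can be solved with $\tO(k^3(n+w))$ expected queries.
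\end{lemma}

\subsection{The Sweep}

Whenever any query shows that an open edge is comparable, we \emph{close} the edge: it joins $Q$ and is no longer open. Put $K=2k$. The algorithm maintains:
\begin{itemize}
\item a clock $t$, initially $0$;
\item a set $B$, initially empty, whose vertices are either \emph{working} or \emph{finished};
\item for each $v\in B$, a \emph{list} $(u_1,c_1),(u_2,c_2),\dots$ in which the $u_s$ are distinct, $u_s$ is incomparable with $c_s$, and $c_1\preceq c_2\preceq\dots\preceq v$;
\item one structure from Lemma~\ref{lem:search}, built on both orientations of the initially open edges, with relation $\prec$.
\end{itemize}
We say that $u_1,u_2,\dots$ are \emph{listed at} $v$. The list of a working vertex will always have length $t$.

The subroutine $\Chk(u)$ considers the vertices of $B$ joined to $u$ by an open edge, and queries $u$ against the $\prec_Q$-maximal ones. It repeats this until all answers are ``incomparable''. Afterwards no open edge $uh$ has $h\in B$ and $u\prec h$.

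The sweep repeatedly applies the first applicable rule below, and stops when none applies.
\begin{enumerate}
\item \textbf{Repair.} If $B$ has $Q$-width greater than $K$, do both of the following.
\begin{enumerate}
\item If there are working vertices, choose one uniformly, say $v$, and call $\Search(v^+,1)$.
\item If $t\ge1$, choose $s\in[t]$ with probability proportional to $1/(t-s+1)$. Choose a uniformly random mark $(u,c)$ of time $s$ (see rule~4), and run $\Chk(u)$.
\end{enumerate}
\item \textbf{Enter.} If all $Q$-predecessors of some $v\notin B$ are finished, add $v$ to $B$ as a working vertex. It copies a list of length $t$ from a $Q$-predecessor, or takes the empty list if $t=0$.
\item \textbf{Finish.} If all open neighbors of some working vertex $v$ are listed at $v$, then $v$ becomes finished.
\item \textbf{Tick.} If there are working vertices, each working $v$ queries one open edge $uv$ with $u$ not listed at $v$. If some answer is comparable, do nothing more. Otherwise increase $t$ by one, and let each $v$ append its pair $(u,v)$ to its list. These pairs are the \emph{marks of time $t$}. Then run $\Chk(u)$ for every mark $(u,c)$ whose time $s$ is such that $t-s$ is a power of two.
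\end{enumerate}
After each rule we \emph{clean up}: as long as some vertex of $B$ has a $Q$-predecessor that is not finished, we remove that vertex from $B$ and discard its status and list.

Between rules, $B$ is closed downward under $\prec_Q$, and the working vertices form a $\prec_Q$-antichain. The $Q$-width of $B$ never exceeds $K+1$, so each repetition inside $\Chk$ costs at most $K+1$ queries. A list names distinct vertices, so $t\le n$. Each time has at most $K$ marks, so there are at most $Kn$ marks in total.

\begin{lemma}\label{lem:valid}
The list required by rule~2 exists. When the sweep stops, $V$ has $Q$-width at most $K$.
\end{lemma}
\begin{proof}
Suppose $v$ enters when $t\ge1$, and consider the moment just before the clock last advanced. Assume that all present $Q$-predecessors of $v$ have been finished ever since. Rule~2 did not apply at that moment, so $v$ was in $B$, and no clean-up can have removed it. This is a contradiction. So some $Q$-predecessor became finished at clock value $t$, and its list has length $t$.

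When the sweep stops, no vertex is working. A $\prec$-minimal vertex outside $B$ could then enter, so $B=V$. Since rule~1 does not apply, the $Q$-width is at most $K$.
\end{proof}

\subsection{Counting the Repairs}

A \emph{link} is an open edge $(u,h)$ such that $u$ immediately precedes $h$ on some track. It is \emph{live} if $h\in B$. A live link is \emph{listed} if $u$ is listed at $h$.

\begin{lemma}\label{lem:many}
At the start of a repair there are more than $k$ pairs consisting of a track and a live link on it.
\end{lemma}
\begin{proof}
Take a $\prec_Q$-antichain of size $2k+1$ in $B$, and assign each element to a track containing it. Let $a\prec a'$ be consecutive among the elements assigned to one track. The part of the track from $a$ to $a'$ is not contained in $Q$. Its last arc outside $Q$ is a link $(u,h)$ with $h\preceq_Q a'$, so $h\in B$. There are at least $2k+1-k$ such parts.
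\end{proof}

Let $\omega(u,h)$ be the number of marks $(x,c)$ created so far with $c\preceq h$ and $c\not\preceq u$. It never decreases. For the consecutive pairs $(u,h)$ of one track, the sets $\{c: c\preceq h,\ c\not\preceq u\}$ are disjoint. Hence, at all times,
\begin{equation}\label{eq:telescope}
\sum_{(u,h)\text{ consecutive on the track}}\omega(u,h)\le Kn.
\end{equation}

\begin{lemma}\label{lem:hazard}
If $(u,h)$ is a listed live link at the start of a repair, then $\omega(u,h)\ge1$, and the repair closes the link with probability at least $1/\big(2K(1+\ln n)\,\omega(u,h)\big)$.
\end{lemma}
\begin{proof}
Let the list of $h$ have length $t_h$, let $u=u_s$, and put $\alpha=t_h-s+1\ge1$. For $s\le s'\le t_h$ we have $c_s\preceq c_{s'}\preceq h$. Since $c_s$ is incomparable with $u$, also $c_{s'}\not\preceq u$. Thus $\omega(u,h)\ge\alpha$.

The vertex $h$ has stayed in $B$ since clock value $t_h$. Take a power of two $d\in[\alpha,2\alpha)$, so that $s+d>t_h$. If $s+d\le t$, the tick to time $s+d$ would have run $\Chk(u)$ and closed the link. Therefore $t-s+1\le2\alpha$. Step~(b) of the repair picks the mark $(u_s,c_s)$ with probability at least $1/(2\alpha K(1+\ln n))$, and then the link is closed.
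\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
We distinguish two kinds of repairs.

\emph{Some live link $(u,h)$ is not listed.}
Then $h$ is working, because all open neighbors of a finished vertex are listed. Step~(a) chooses $h$ with probability at least $1/(K+1)$, and the hit $u^-h^+$ is unknown. By Lemma~\ref{lem:search}(b), the repair has expected mass at least $1/(K+1)$. By Lemma~\ref{lem:search}(c), the expected number of such repairs is at most $(K+1)\Gamma=\tO(k^2(n+w))$.

\emph{All live links are listed.}
Fix a link, and let $\omega^*$ be the final value of $\omega$ for it. By Lemma~\ref{lem:hazard}, the expected number of repairs at which it is live and listed with $\omega\in[2^i,2^{i+1})$ is at most $2^{i+2}K(1+\ln n)\Pr[\omega^*\ge2^i]$. The sum over $i$ is at most $8K(1+\ln n)\E[\omega^*]$. Now sum over all tracks and their links, and use~\eqref{eq:telescope}. The total is $O(kK^2n\log n)$. By Lemma~\ref{lem:many}, each repair of this kind is counted more than $k$ times. So their expected number is $O(nk^2\log n)$.

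There are at most $n+w$ applications of rule~4, and they call $\Chk$ at most $O(Kn\log n)$ times. All calls of $\Chk$ together have at most $w$ repetitions beyond their first. Rules~2 and~3 make no queries and apply only finitely often between two closings. Together with Lemma~\ref{lem:search}(c), this gives an expected cost of $\tO(k^3(n+w))$. Lemma~\ref{lem:valid} and Fact~\ref{fact:finish} complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{corollary}\label{cor:few}
Suppose a set $Q$ of arcs is known, and $m$ comparable edges lie outside $Q$. Then GPS can be solved with $m+\tO(nk^3)$ expected queries.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:predict} to the edges outside $Q$. Let $e$ be the number of errors, so $\E[e]\le n$. Query the at most $m+e$ edges predicted to be comparable, and add the arcs found to $Q$. Declare the edges predicted to be incomparable open, and apply Lemma~\ref{lem:sweep} with $w\le e$.
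\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Predict all edges, with $e$ errors. If at most half are predicted to be comparable, continue as in Corollary~\ref{cor:few}. Otherwise query all edges predicted to be incomparable, and let $Q$ be the set of arcs found. In either case at most $\min\{m_c,m_i\}+e$ edges are queried directly. It remains to finish the second case with $e+O(nk\log n)$ expected queries.

Call a predicted in-neighbor $x$ of $v$ \emph{true} if $x\prec v$. Each vertex $v$ goes through its predicted in-neighbors in a private random order. It queries each one, unless that one is $\prec_Q$-below a true one seen earlier. It pauses while the true ones seen so far have $Q$-width greater than $k$. It is \emph{done} when it has reached the end and is not paused. We work in stages. In a stage all vertices advance as far as they can, and then the arcs determined by the done vertices are added to $Q$.

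The evolution of $Q$ does not depend on the private orders. If $v$ is $\prec$-minimal among the vertices that are not done, then $\prec_Q$ agrees with $\prec$ on the elements below $v$. So $v$ is done in the next stage, and eventually all edges are determined.

At most $e$ queries go to in-neighbors that are not true. Let $S_j$ consist of the first $j$ true in-neighbors $x_1,\dots,x_j$ of $v$. Let $\tau(S)$ be the first stage at which $S$ has $Q$-width at most $k$. Then $x_j$ is examined at stage $\tau(S_{j-1})$. Condition on the set $S_j$. If $\tau(S_{j-1})<\tau(S_j)$, then $x_j$ lies in every $(k+1)$-element antichain of $S_j$ at stage $\tau(S_j)-1$. Otherwise $x_j$ is queried only if it is one of the at most $k$ maximal elements of $S_j$ at stage $\tau(S_j)$. So $x_j$ is queried with probability at most $(2k+1)/j$, and the sum over $j$ is $O(k\log n)$.
\end{proof}

\section{Semi-random Query Graphs}\label{sec:semi}

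We now prove Theorem~\ref{thm:main}. Assume first that $p>0$. For a large constant $C$, put
\[
L=\lceil C\log_2n\rceil,\qquad q=\frac{p}{2L},\qquad \sigma=C(\Delta+k\log_2 n),\qquad s=\lceil\sigma/q\rceil.
\]
A \emph{rough chain} is a set of vertices with distinct positions in $[n]$, such that $x\prec y$ whenever the position of $y$ exceeds that of $x$ by more than $s$.

\begin{lemma}\label{lem:rough}
With $\tO(n(k^3+\Delta))$ queries we can, with high probability, partition $V$ into at most $kL$ rough chains.
\end{lemma}
\begin{proof}
We distribute the edges over $2L$ layers. Each edge of $G$ independently receives each nonempty set $S\subseteq[2L]$ of layers with probability $q^{|S|}(1-q)^{2L-|S|}/p$, and otherwise no layer. These probabilities add up to at most $1$. Every comparable pair outside $H$ then lies in every layer independently with probability $q$.

We run $L$ phases. Phase $j$ uses only layers $2j-1$ and $2j$, and works inside the set $F$ of vertices not yet assigned. Condition on the earlier phases, and let $m=|F|$.

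\emph{Step 1: fit an order.}
Apply Theorem~\ref{thm:predict} to layer $2j-1$ inside $F$. Let $A$ and $\hat A$ be the true and the predicted arcs of this edge set, so that $\E|A\triangle\hat A|\le2m$. Choose an order $P'$ on $F$ of width at most $k$ that minimizes
\[
|P'|+\tfrac2q\,|\hat A\setminus P'|.
\]
Let $P$ be the true order on $F$. Apply Chernoff's bound to the pairs outside $H$, and take a union bound using Fact~\ref{fact:count}. With probability at least $1-n^{-2}$, every order $P''$ of width at most $k$ satisfies
\[
|P\setminus P''|\le\tfrac2q\,|A\setminus P''|+\eta,\qquad\text{where }\eta=O(mk\log n/q)+m\Delta .
\]
By minimality, $|P'|-|P|\le\frac2q\big(|A\triangle\hat A|-|\hat A\setminus P'|\big)$. Consequently
\[
|P'\setminus P|=|P'|-|P|+|P\setminus P'|\le\tfrac4q\,|A\triangle\hat A|+\eta .
\]
For large $C$ this gives $\E|P'\setminus P|\le ms/1000$. Partition $P'$ into $k$ chains, and number each chain consecutively.

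\emph{Step 2: test the vertices.}
Consider the lengths $d=\lceil1.2^is\rceil$ for $i\ge0$. An \emph{upper window} of $x$ consists of the next $d$ elements of its chain, if that many exist. \emph{Lower windows} are defined symmetrically. For each window, independently \emph{take} each edge of layer $2j$ between $x$ and the window with probability $\sigma/(qd)\le1$. Apply Theorem~\ref{thm:predict} to the set of all taken edges, and query those predicted to be comparable.

A window element is \emph{correct} if it lies above $x$ in $\Pos$ for an upper window, or below $x$ for a lower window. The vertex $x$ \emph{passes} if, for each of its windows, at least $0.8\sigma$ of the edges taken for that window were found to lead to correct elements. The passing vertices of each chain, with their positions, form one output set.

Suppose a fraction $\phi$ of a window is correct. Each correct element that is not an $H$-neighbor of $x$ yields a taken edge independently with probability $\sigma/d$. At most $\Delta\le0.02\sigma$ correct elements are $H$-neighbors. So with high probability, for every window,
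\begin{equation}\label{eq:window}
\text{the number of taken edges to correct elements is }\phi\sigma\pm0.04\sigma.
\end{equation}

\emph{Soundness.}
By~\eqref{eq:window}, every window of a passing vertex has $\phi\ge0.76$. Let $x$ come before $y$ in one chain, let both pass, and suppose that $g\ge s$ elements lie between them. Take the largest length $d\le g$. Then $g<1.2d+1\le1.5d$. The upper window of $x$ and the lower window of $y$ of length $d$ both lie among these $g$ elements. Since $2\cdot0.76d>g$, some $z$ is correct in both, and $x\prec z\prec y$. Thus the output sets are rough chains.

\emph{Progress.}
If $x$ belongs to at most $0.1s$ pairs of $P'\setminus P$, then all its windows have $\phi\ge0.9$. By~\eqref{eq:window} it passes, unless the prediction of Step~2 errs on more than $0.06\sigma$ of its edges. Each of these two exceptions affects at most $m/50$ vertices in expectation.

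A window contributes $O(\sigma)$ comparable taken edges in expectation, so the phase has expected cost $\tO(m(k^3+\sigma))$. We abort the phase, assigning no vertex, if it exceeds ten times this bound. Including aborts, the expected number of unassigned vertices is at most $m/2$. After $L$ phases, $F$ is empty with high probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p>0$, and apply Lemma~\ref{lem:rough}. For each vertex $u$ and each rough chain, list the neighbors $x_1,\dots,x_d$ of $u$ in the chain by position. Binary search finds an index $i\in\{0,\dots,d\}$ such that $x_i\prec u$ (if $i>0$) and $x_{i+1}\not\prec u$ (if $i<d$). This needs no monotonicity of the answers, and costs $\tO(nk)$ queries in total.

A neighbor more than $s$ positions before $x_i$ is below $u$, and we put the corresponding arc in $Q$. A neighbor more than $s$ positions after $x_{i+1}$ is not below $u$. So every arc into $u$ outside $Q$ starts in one of two intervals of $s+1$ positions in some rough chain.

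These intervals describe at most $2(s+1)nkL$ pairs. They depend on the random edges, but there are only $\exp(O(nkL\log n))$ possible choices of the chains, positions and intervals. By Chernoff's bound and a union bound, with high probability every choice contains
\[
O(ps\,nkL+nkL\log n)=\tO(nk\sigma)
\]
random edges. The graph $H$ has at most $n\Delta$ comparable edges. Hence only $\tO(nk(k+\Delta))$ comparable edges lie outside $Q$. If $p=0$, the same holds with $Q=\emptyset$.

Corollary~\ref{cor:few} now solves GPS with $\tO(nk^3+nk\Delta)$ expected queries. We stop it at twice this bound and restart it up to $O(\log n)$ times, so it succeeds with high probability.
\end{proof}

\begin{thebibliography}{EKKRV00}

\bibitem[BF26a]{BF26a}
S.~Behnezhad and S.~Ferrante. Generalized sorting via four-cycles. arXiv:2611.06745, 2026.

\bibitem[BF26b]{BF26b}
S.~Behnezhad and S.~Ferrante. Optimal generalized sorting in polynomial time. arXiv:2612.27929, 2026.

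\bibitem[DKMRV11]{DKMRV11}
C.~Daskalakis, R.~M. Karp, E.~Mossel, S.~J. Riesenfeld and E.~Verbin. Sorting and selection in posets. \emph{SIAM J. Comput.}, 40(3):597--622, 2011.

\bibitem[DM26]{DM26}
M.~Daliri and L.~Mackey. Optimal generalized sorting. arXiv:2612.06291, 2026.

\bibitem[EKKRV00]{EKKRV00}
F.~Erg\"un, S.~Kannan, S.~R. Kumar, R.~Rubinfeld and M.~Viswanathan. Spot-checkers. \emph{J. Comput. Syst. Sci.}, 60(3):717--751, 2000.

\bibitem[FT88]{FT88}
U.~Faigle and Gy.~Tur\'an. Sorting and recognition problems for ordered sets. \emph{SIAM J. Comput.}, 17(1):100--113, 1988.

\bibitem[HKK11]{HKK11}
Z.~Huang, S.~Kannan and S.~Khanna. Algorithms for the generalized sorting problem. In \emph{FOCS}, pages 738--747, 2011.

\bibitem[HLL00]{HLL00}
D.~P. Helmbold, N.~Littlestone and P.~M. Long. Apple tasting. \emph{Inf. Comput.}, 161(2):85--139, 2000.

\bibitem[JWZZ24]{JWZZ24}
S.~H.-C. Jiang, W.~Wang, Y.~Zhang and Y.~Zhang. Algorithms for the generalized poset sorting problem. In \emph{ICALP}, 2024. arXiv:2304.01623.

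\bibitem[KN21]{KN21}
W.~Kuszmaul and S.~Narayanan. Stochastic and worst-case generalized sorting revisited. In \emph{FOCS}, pages 1056--1067, 2021.

\bibitem[KPS26]{KPS26}
Khanna, Putterman and Song. Preprint on generalized sorting, 2026. Cited as described in~\cite{DM26,BF26b}.

\bibitem[KW82]{KW82}
D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41(2):167--172, 1982.

\bibitem[LRSZ21]{LRSZ21}
P.~Lu, X.~Ren, E.~Sun and Y.~Zhang. Generalized sorting with predictions. In \emph{SOSA}, pages 111--117, 2021.

\bibitem[LW94]{LW94}
N.~Littlestone and M.~K. Warmuth. The weighted majority algorithm. \emph{Inf. Comput.}, 108(2):212--261, 1994.

\end{thebibliography}

\end{document}
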